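\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\aug}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dat}{\mathcal{D}}
\newcommand{\rdat}{\overline{\mathcal{D}}}
\newcommand{\ms}{\mathcal{M}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Duality Exact Sequence]{A Short Proof of the
Duality Exact Sequence for Legendrian Contact Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ekholm--Etnyre--Sabloff exact sequence, which
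relates the linearized contact homology and cohomology of a horizontally
displaceable Legendrian submanifold $L\subset P\times\rr$ to the singular
homology of $L$, and of its compatibility with Poincar\'e duality. The
original proof describes the holomorphic disks on two nearby copies of $L$ by
an adiabatic limit. We replace this description by continuation maps in the
action-filtered Floer complex of the projection of $L$. Compatibility with
Poincar\'e duality then expresses the fact that one continuation map is a
chain map, and it does not require field coefficients.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $(P,d\theta)$ be an exact symplectic manifold of dimension $2n$ with finite
geometry at infinity, and let $L$ be a closed Legendrian submanifold of
$(P\times\rr,dz-\theta)$. The contact homology of $L$
\cite{chv,ees:analysis,ees:ori,ees:pxr} is computed by a differential graded
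algebra whose generators are Reeb chords and whose differential counts
holomorphic disks in $P$. An augmentation reduces this algebra to a finitely
generated chain complex $Q(L)$. For knots in $\rr^3$, Sabloff \cite{sabloff}
found that the homology of $Q(L)$ is symmetric apart from a single class.

Ekholm, Etnyre, and Sabloff \cite[Theorem 1.1]{duality} extended this symmetry
to all dimensions. Their hypothesis is that $L$ is \emph{horizontally
displaceable}: some Hamiltonian isotopy of $P$ carries the projection of $L$
to a set disjoint from that projection. The purpose of this paper is to give a
simpler proof of their theorem.

\begin{thm}\label{thm:duality}
Suppose that $L\subset P\times\rr$ is a closed, horizontally displaceable
Legendrian submanifold, and that the self-intersections of its projection are
transverse double points. Take coefficients in $\Lambda=\zz_2$ or, if $L$ is
spin, in any of $\Lambda=\zz,\qq,\rr,\zz_m$. Then for every augmentation there
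is an exact sequence
\begin{equation}\label{e:seq}
\cdots\to H_{k+1}(L)\xrightarrow{\sigma_*}H^{n-k-1}(Q(L))\to H_k(Q(L))
\xrightarrow{\rho_*}H_k(L)\to\cdots
\end{equation}
such that, for all $\gamma\in H_{n-k}(L)$ and $\alpha\in H_k(Q(L))$,
\begin{equation}\label{e:adjoint}
\la\sigma_*\gamma,\alpha\ra=\gamma\bullet\rho_*\alpha .
\end{equation}
Here $\la\,,\ra$ evaluates cohomology on homology and $\bullet$ is the
intersection pairing of $L$.
\end{thm}

In \cite{duality}, Equation \eqref{e:adjoint} is stated when $\Lambda$ is a
field. The proof below gives it for all of the rings listed.

The original proof considers the link formed by $L$ and a push-off of $L$ along
a small Morse function. The chords between the two components span an acyclic
complex with a filtration of length three. To recognize its pieces and the
maps between them, the rigid disks of the link are put in bijection with
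configurations of disks and gradient lines on $L$
\cite[Theorem 3.6]{duality}. This bijection is the hard part of the proof. It
requires a structure of manifold with corners on moduli spaces of all
dimensions, normal forms along gradient lines, and compactness and gluing
theorems for an adiabatic limit, which rest in turn on the analysis of flow
trees in \cite{ekholm}. The bilinearized version of the sequence \cite{bc} is
built on the same construction.

The key to the present proof is that the pieces need only be known up to chain
homotopy. We realize the acyclic complex as the Floer complex of the immersed
projection of $L$ for a small Hamiltonian $H$, and divide it into parts of
positive, nearly zero, and negative action.
\begin{itemize}
\item The positive part is defined even for $H=0$, where it is $Q(L)$ by
definition. A continuation map carries it to small $H$.
\item Turning the strip through $180^\circ$ dualizes the complex and reverses
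the action. A second continuation map then identifies the negative part with
the dual of the positive part.
\item The middle part counts strips of small energy. It is therefore the Floer
complex of the zero section of $T^*L$.
\end{itemize}
The maps between the parts are never computed. Equation \eqref{e:adjoint} is
one matrix entry of the statement that the second continuation map commutes
with the differentials.

We quote two things. The first is the usual analytic and orientation theory for
holomorphic disks with nondegenerate punctures, in moduli spaces of dimension
at most one; see Section~\ref{ssec:quoted} and Appendix~\ref{apdx:signs}. The
second is the computation of the Floer homology of the zero section,
Theorem~\ref{thm:pss}. We use no result of \cite{duality} or \cite{ekholm}, nor
the invariance of contact homology under Legendrian isotopy. The description
of disks in \cite[Theorem 3.6]{duality} has other applications, and we do not
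reprove it.

Each ingredient has a history. The filtration and the displacement argument
come from \cite{ees:ori,sabloff,duality}. The Floer complex with corners
weighted by an augmentation is that of Chantraine, Dimitroglou Rizell,
Ghiggini, and Golovko \cite{cdgg}, who work without signs. Alston and Bao
\cite{ab1,ab2} compare a Hamiltonian Floer complex of an immersion with a
Morse--Bott complex at $H=0$, over $\zz_2$ and under a positivity assumption on
indices. For Legendrians with generating families, duality was derived from
the antisymmetry of the difference function in \cite{fr,st,bst}; our argument
is a Floer-theoretic counterpart of theirs, and similar arguments occur in
Rabinowitz Floer homology \cite{co}. Continuation within an action window was
used by Chekanov \cite{chv:energy}, and the localization of strips of small
energy by Oh \cite{oh}. The contribution of this paper is to combine these
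tools into a proof of Theorem~\ref{thm:duality} in full.

Section~\ref{sec:background} fixes notation. In Section~\ref{sec:algebra}, we
set up the filtered complex and identify its three parts, and in
Section~\ref{sec:duality}, we prove Theorem~\ref{thm:duality}. The two analytic
statements used along the way are proved in Section~\ref{sec:analysis}.
Appendix~\ref{apdx:signs} treats signs and is not needed over $\zz_2$.

\section{Background Notions}
\label{sec:background}

\subsection{The Lagrangian Projection}

Write $\iota\colon L\to P$ for the projection, so that $\iota^*\theta=dz$. A
Reeb chord $q$ is a pair of points $q^\pm\in L$ with $\iota(q^+)=\iota(q^-)$
and with length $\ell(q)=z(q^+)-z(q^-)>0$. Almost complex structures will be
compatible with $\omega=-d\theta$, which is $dx\wedge dy$ when $\theta=y\,dx$.
The opposite convention differs from this one by a reflection of the source
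disks.

A punctured disk in $P$ has \emph{boundary on $L$} if it comes with a
continuous lift to $L$ of its boundary, away from the punctures. Traverse the
boundary counterclockwise. A puncture is \emph{positive} at $q$ if the lift
jumps from $q^-$ to $q^+$, and \emph{negative} if it jumps from $q^+$ to $q^-$.
By Stokes' theorem, the $\omega$-area of the disk is the sum of the jumps of
$z$.

\subsection{Linearized Contact Homology}

Fix an almost complex structure $J$ of the kind used to define the algebra of
$L$ in \cite[Section 2.3]{ees:pxr}. Thus $J$ has finite geometry at infinity,
$J$ is integrable and $\iota(L)$ is real analytic near the double points, and
the moduli spaces of $J$-holomorphic disks with one positive puncture and of
expected dimension at most $1$ are transversely cut out. The definition may
involve a small deformation of $L$, which preserves displaceability.

Reeb chords have degrees $|q|\in\zz_N$ for some $N\ge0$, and $N$ is even if $L$
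is oriented. (For disconnected $L$, fix relative gradings of the components,
compatible with their orientations in the spin case.) When $N>0$, the group
$H_k(L)$ is the sum of the homology groups in degrees congruent to $k$. The
differential of the algebra is
\[
\pa a=\sum_v\sgn(v)\,b_1\cdots b_m,
\]
where $v$ runs over the rigid disks with positive puncture at $a$, and
$b_1,\dots,b_m$ are the negative punctures of $v$.

An \emph{augmentation} is a unital algebra map $\aug$ to $\Lambda$ that
vanishes on chords of nonzero degree and satisfies $\aug\circ\pa=0$. We fix one
for the rest of the paper. The complex $Q(L)$ is the free $\Lambda$-module on
the Reeb chords, with differential
\begin{equation}\label{e:lin}
\pa_1a=\sum_v\sgn(v)\sum_{j=1}^m\Bigl(\prod_{i\ne j}\aug(b_i)\Bigr)b_j .
\end{equation}

In identities between algebraic expressions, $\pm$ denotes a sign that depends
only on $n$ and on the parities of the degrees involved.

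\subsection{Strips with Corners}
\label{ssec:strips}

A \emph{datum} $\dat=(H_t,J_t)_{0\le t\le1}$ consists of a Hamiltonian and a
compatible almost complex structure on $P$. We require it to equal $(0,J)$ for
$t\notin[\frac13,\frac23]$, and also outside a compact subset of $P$. The
\emph{trivial datum} is $\dat_0=(0,J)$. Define $X_H$ by
$\omega(\cdot,X_H)=dH$, and put $\|H\|=\int_0^1\max|H_t|\,dt$.

A \emph{chord} of $\dat$ is a trajectory $x\colon[0,1]\to P$ of $X_H$, together
with points $x_0,x_1\in L$ such that $\iota(x_j)=x(j)$. It is
\emph{nondegenerate} if the linearized flow takes $d\iota(T_{x_0}L)$ to a plane
transverse to $d\iota(T_{x_1}L)$. Its \emph{action} is
\begin{equation}\label{e:action}
A(x)=z(x_0)-z(x_1)+\int_0^1x^*\theta+\int_0^1H_t(x(t))\,dt .
\end{equation}
The chords of $\dat_0$ are constant, and there are three kinds:
\[
(x_0,x_1)=(q^+,q^-),\qquad(x_0,x_1)=(p,p),\qquad(x_0,x_1)=(q^-,q^+).
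\]
Their actions are $\ell(q)$, $0$, and $-\ell(q)$. Only those of the middle kind
are degenerate. We denote $(q^+,q^-)$ simply by $q$.

A \emph{path} from $\dat$ to $\dat'$ is a smooth family of data
$(H_{s,t},J_{s,t})$, $s\in\rr$, all trivial outside one compact set, which
equals $\dat$ for $s\ll0$ and $\dat'$ for $s\gg0$. Its \emph{variation} is
$\var=\int_\rr\|\pa_sH\|\,ds$. We regard a datum as a constant path.

Let $x$ and $y$ be nondegenerate chords of $\dat$ and $\dat'$. A \emph{strip}
from $x$ to $y$ is a solution $u\colon\rr\times[0,1]\to P$ of
\begin{equation}\label{e:floer}
\pa_su+J_{s,t}(\pa_tu-X_{H_{s,t}})=0
\end{equation}
with boundary on $L$ and finite energy $E(u)=\iint|\pa_su|^2$, which converges,
together with its boundary lift, to $x$ as $s\to-\infty$ and to $y$ as
$s\to+\infty$. We allow finitely many \emph{corners}, that is, negative
punctures at Reeb chords $b_1,\dots,b_m$. They are free to move along both
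boundary lines. Near the boundary, and hence near the corners,
\eqref{e:floer} is the equation for $J$-holomorphic maps. The \emph{weight} of
$u$ is $\aug(u)=\aug(b_1)\cdots\aug(b_m)$. A strip is \emph{stationary} if
$\pa_su=0$.

\begin{lem}\label{lem:stokes}
Every strip from $x$ to $y$ satisfies
\[
E(u)+\sum_i\ell(b_i)\le A(x)-A(y)+\var .
\]
Moreover, the expression \eqref{e:action} for the Hamiltonian $H_s$, evaluated
on a slice $u(s,\cdot)$ that avoids the corners, is at least $A(y)-\var$.
\end{lem}

\begin{proof}
By \eqref{e:floer}, $|\pa_su|^2=\omega(\pa_su,\pa_tu)-dH(\pa_su)$. Integrate the
first term using Stokes' theorem and $\iota^*\theta=dz$, and integrate the
second in $s$. The result is
\[
E(u)=A(x)-A(y)-\sum_i\ell(b_i)+\iint(\pa_sH)(u)\,ds\,dt .
\]
The same computation on $[s,\infty)\times[0,1]$ gives the second claim.
\end{proof}

The choices that grade the algebra make $\iota$ a $\zz_N$-graded Lagrangian in
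the sense of \cite{seidel:graded}. A nondegenerate chord therefore has a Maslov
index $\deg x\in\zz_N$. For a Reeb chord this is the Conley--Zehnder index
$\deg q=|q|+1$, and for the zero section of a cotangent bundle it is the
standard grading. The expected dimension of a space of strips is congruent to
$\deg x-\deg y-\sum_i|b_i|$. For strips of nonzero weight, it is thus congruent
to $\deg x-\deg y$.

\section{Algebraic Framework}
\label{sec:algebra}

\subsection{The Filtered Complex}

A datum is \emph{regular} if its chords are nondegenerate, no chord begins or
ends at a double point, and its spaces of strips are transversely cut out. A
path between regular data is \emph{regular} if its spaces of strips are
transversely cut out.

For regular $\dat$, let $F(\dat)$ be the free $\Lambda$-module on the chords of
$\dat$, which are finite in number. Define the differential $d$, and the
\emph{continuation map} $\Phi\colon F(\dat)\to F(\dat')$ of a regular path, by
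\begin{equation}\label{e:count}
x\mapsto\sum_y\sum_u\sgn(u)\,\aug(u)\,y ,
\end{equation}
where $u$ runs over the rigid strips from $x$ to $y$. In the case of $d$,
``rigid'' means nonstationary and isolated up to translation in $s$.

Fix $\delta>0$ such that $\ell(q)>4\delta$ for every Reeb chord $q$. Call a
chord $x$
\[
\text{\emph{positive} if }A(x)>3\delta,\quad
\text{\emph{neutral} if }|A(x)|<\delta,\quad
\text{\emph{negative} if }A(x)<-3\delta .
\]
A datum is \emph{small} if $\|H\|<\delta/2$ and each of its chords is of one of
these three types. A path is \emph{small} if its two ends are small and
$\var<\delta$. Linear interpolation of Hamiltonians shows that any two small
data are joined by a small path.

If $H\to0$ in $C^1$, then by compactness of $L$ any sequence of chords has a
subsequence that converges, with its action, to a chord of $\dat_0$. Hence all
data close to $\dat_0$ are small. For neutral chords, the action and the
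distance in $L$ from $x_0$ to $x_1$ both tend to zero.

For a small regular datum, write $F=F^+\oplus F^0\oplus F^-$ according to type.
By Lemma~\ref{lem:stokes}, the differential preserves the filtration
\begin{equation}\label{e:filt}
F^-\subset F^0\oplus F^-\subset F .
\end{equation}
We give $F^+$, $F^0$, and $F^-$ the differentials of the subquotients. The gaps
between the three ranges of action have width $2\delta$. So, by
Lemma~\ref{lem:stokes} again, any map between the complexes of small data that
counts strips for paths with $\var<2\delta$ also preserves the filtration.

The following theorem collects what we need from Floer theory. It is proved in
Section~\ref{sec:analysis}.

\begin{thm}\label{thm:floer}
With notation as above:
\begin{enumerate}
\item Data, and paths between regular data, can be made regular by arbitrarily
$C^\infty$-small perturbations.
\item For regular data and paths, the sums \eqref{e:count} are finite. The map
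$d$ is a differential of degree $-1$, and $\Phi$ is a chain homotopy
equivalence of degree $0$.
\item For a small regular path, the induced maps $\Phi^+$, $\Phi^0$, and
$\Phi^-$ of the subquotients are chain homotopy equivalences.
\item Formula \eqref{e:count}, restricted to positive chords, also defines a
complex $F^+(\dat_0)$. It is chain homotopy equivalent to $F^+(\dat)$ for every
small regular datum $\dat$.
\end{enumerate}
\end{thm}

\subsection{Identifying the Three Parts}

\subsubsection{The Positive Part}

\begin{prop}\label{prop:positive}
For every small regular datum $\dat$, there is a chain homotopy equivalence
$\Psi\colon Q(L)\to F^+(\dat)$ of degree $1$, up to an overall sign in the
differential.
\end{prop}

\begin{proof}
Let $a$ and $b$ be Reeb chords. A nonstationary strip of $\dat_0$ from $a$ to
$b$ is a $J$-holomorphic disk. It has a positive puncture at $a$, a
distinguished negative puncture at $b$, and further negative punctures at its
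corners. Conversely, a disk with a distinguished negative puncture determines a
strip up to translation. Thus \eqref{e:count} is \eqref{e:lin}, term by term;
for the signs, see Lemma~\ref{lem:signs}(3). It follows that
$F^+_{k+1}(\dat_0)=Q_k(L)$ as complexes, up to that sign. Now apply
Theorem~\ref{thm:floer}(4).
\end{proof}

\subsubsection{The Negative Part}

The \emph{reverse} of $\dat=(H_t,J_t)$ is $\rdat=(-H_{1-t},J_{1-t})$. A chord
$x$ of $\dat$ gives a chord $\bar x(t)=x(1-t)$ of $\rdat$, with
\[
A(\bar x)=-A(x),\qquad\deg\bar x=n-\deg x .
\]
A strip $u$ from $x$ to $y$ gives a strip $\bar u(s,t)=u(-s,1-t)$ from $\bar y$
to $\bar x$. This change of coordinates preserves orientation, so $\bar u$ has
the same negative corners and the same weight as $u$. In particular, $\rdat$ is
small and regular if $\dat$ is.

Pair $F(\rdat)$ with $F(\dat)$ by $\la\bar x,y\ra=\delta_{xy}$. The bijection
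$u\mapsto\bar u$ and Lemma~\ref{lem:signs}(4) give
\begin{equation}\label{e:rotate}
\la d\bar y,x\ra=\pm\la\bar y,dx\ra .
\end{equation}
Now let $\dat$ be small and regular, let $\Phi$ be the continuation map of a
small regular path from $\dat$ to $\rdat$, and define a bilinear form on
$F(\dat)$ by
\[
B(x,y)=\la\Phi x,y\ra .
\]

\begin{prop}\label{prop:negative}
The form $B$ has the following properties.
\begin{enumerate}
\item $B(dx,y)=\pm B(x,dy)$.
\item $B(F^0,F^-)=0$.
\item The map $w\mapsto B(w,\Psi(\cdot))$ induces an isomorphism
\[
\Theta\colon H_k(F^-)\to H^{n-k-1}(Q(L)).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from $d\Phi=\Phi d$ and \eqref{e:rotate}. For part (2), note
that $\Phi(F^0)$ has no component in $F^+(\rdat)$, and that this is the only
summand which pairs nontrivially with $F^-(\dat)$. The map in part (3) is the
composition
\[
F^-_k(\dat)\xrightarrow{\Phi^-}F^-_k(\rdat)\cong\Hom(F^+_{n-k}(\dat),\Lambda)
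\xrightarrow{\Psi^*}\Hom(Q_{n-k-1}(L),\Lambda).
\]
The middle isomorphism commutes with the differentials up to sign, by
\eqref{e:rotate}. The outer maps are homotopy equivalences, by
Theorem~\ref{thm:floer}(3) and Proposition~\ref{prop:positive}.
\end{proof}

\subsubsection{The Neutral Part}

Our definitions apply in particular to the zero section of $T^*L$. In that case
there are no corners, and $F(\dat)$ is the ordinary Floer complex. We quote its
classical computation.

\begin{thm}\label{thm:pss}
Let $\dat$ be a regular datum for the zero section of $T^*L$, and let $\Phi$ be
the continuation map of a regular path from $\dat$ to $\rdat$. There is an
isomorphism $\psi\colon H_k(L)\to H_k(F(\dat))$ such that
\[
\la\Phi_*\psi\gamma,\psi\gamma'\ra=\pm\,\gamma\bullet\gamma' .
\]
\end{thm}

The groups were computed by Floer \cite{floer:witten}. We take $\psi$ to be the
Piunikhin--Salamon--Schwarz isomorphism \cite{pss,km}; see
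\cite[Sections 8 and 12]{seidel:book} and, for general coefficients and for
duality, \cite{hll}, \cite[Section 2]{lz}, and \cite{zapolsky}. We recall where
the formula for the pairing comes from. The map $\psi$ counts once-punctured
disks with a boundary point constrained to a Morse cycle. After gluing, the
left side counts closed disks with a Hamiltonian term and with two boundary
points constrained to $\gamma$ and $\gamma'$. Exactness excludes bubbling, so
the Hamiltonian term may be deformed to zero. The disks are then constant, they
form the oriented manifold $L$, and the count is the intersection number. The
sign comes from reordering determinant lines, so it depends only on parities.

To apply the theorem, extend $\iota$ to a symplectic immersion
$\kappa\colon U\to P$ of a disk bundle $U\subset T^*L$. Choose a smaller disk
bundle $V$, a cut-off function $\chi$ supported in $U$ and equal to $1$ on $V$,
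and a compatible almost complex structure on $T^*L$ that is convex at infinity,
with metric $g$. A datum $\dat$ on $P$ then gives a datum $\dat^T$ on $T^*L$.
Its Hamiltonian is $\chi\,\kappa^*H_t$. Its almost complex structure is
obtained by polar decomposition from the metric
$\chi\,\kappa^*g_t+(1-\chi)g$, where $g_t$ is the metric of $J_t$. Thus
$\dat^T$ depends continuously on $\dat$ and equals $\kappa^*\dat$ on $V$. Paths
are transferred in the same way.

\begin{lem}\label{lem:local}
Consider a sequence of paths between regular data. Assume that they are trivial
outside a fixed compact subset of $P$, depend on $s$ only for $|s|\le1$, and
converge in $C^\infty$ to the constant path $\dat_0$. Then, far enough along
the sequence, all chords and strips of the transferred path lie in $V$.
Moreover, $\kappa$ takes them bijectively to the neutral chords and to the
strips between neutral chords in $P$.
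\end{lem}

Lemma~\ref{lem:local} is proved in Section~\ref{ssec:local}.

\begin{prop}\label{prop:neutral}
The datum $\dat$ and the path defining $B$ can be chosen so that there is an
isomorphism $\psi\colon H_k(L)\to H_k(F^0)$ with
$B(\psi\gamma,\psi\gamma')=\pm\,\gamma\bullet\gamma'$.
\end{prop}

\begin{proof}
Using Theorem~\ref{thm:floer}(1), choose regular data $\dat_i\to\dat_0$ and
regular paths from $\dat_i$ to $\rdat_i$ that satisfy the hypotheses of
Lemma~\ref{lem:local}; the supports are controlled in Section~\ref{ssec:tv}.
For large $i$ they are small. Apply the lemma to these paths and to the
constant paths at $\dat_i$ and $\rdat_i$, and take $\dat=\dat_i$ with $i$
large.

Since $\kappa$ is a local symplectomorphism that is the identity on $L$,
corresponding strips have the same linearized operators and the same spin
boundary conditions. Hence the transferred data and path are regular, and
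degrees and signs agree. Therefore $F^0(\dat)=F(\dat^T)$, and $\Phi^0$ is the
continuation map in $T^*L$. The result follows from Theorem~\ref{thm:pss}.
\end{proof}

\section{The Duality Sequence}
\label{sec:duality}

Fix $\dat$ and $B$ as in Proposition~\ref{prop:neutral}, and write
$F=F(\dat)$.

\subsection{Acyclicity}

\begin{prop}\label{prop:acyclic}
The complex $F$ is acyclic.
\end{prop}

\begin{proof}
Take a Hamiltonian whose time-one map displaces $\iota(L)$. Cut it off away
from the trace of $\iota(L)$, and reparametrize time so that it vanishes for
$t\notin[\frac13,\frac23]$. Together with $J$, it gives a datum $\dat'$ without
chords. This datum is regular and $F(\dat')=0$. By
Theorem~\ref{thm:floer}(1) and (2), $F$ is homotopy equivalent to $F(\dat')$.
\end{proof}

\subsection{The Proof of Theorem \ref{thm:duality}}

Let $\rho\colon F^+\to F^0$, $\sigma\colon F^0\to F^-$, and
$\eta\colon F^+\to F^-$ be the off-diagonal components of $d$. The short exact
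sequence $0\to F^0\to F/F^-\to F^+\to0$ gives a long exact sequence whose
connecting map is induced by $\rho$. By Proposition~\ref{prop:acyclic}, $d$
induces an isomorphism $H_{k+1}(F/F^-)\to H_k(F^-)$. Its composition with
$H_{k+1}(F^0)\to H_{k+1}(F/F^-)$ is induced by $\sigma$. We obtain the exact
sequence
\[
\cdots\to H_{k+1}(F^0)\xrightarrow{\sigma}H_k(F^-)\to H_{k+1}(F^+)
\xrightarrow{\rho}H_k(F^0)\to\cdots .
\]
The isomorphisms $\psi$, $\Theta$, and $\Psi_*$ turn it into \eqref{e:seq},
with $\sigma_*=\Theta\sigma\psi$ and $\rho_*=\psi^{-1}\rho\Psi_*$.

Given $\gamma\in H_{n-k}(L)$ and $\alpha\in H_k(Q(L))$, let $c\in F^0$ be a
cycle representing $\psi\gamma$, and let $a\in F^+$ be the image under $\Psi$
of a cycle representing $\alpha$. In $F$, we have $dc=\sigma c$ and
$da=\rho a+\eta a$. Propositions~\ref{prop:negative} and~\ref{prop:neutral}
now give
\[
\la\sigma_*\gamma,\alpha\ra=B(dc,a)=\pm B(c,da)=\pm B(c,\rho a)
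=\pm\,\gamma\bullet\rho_*\alpha .
\]
The final sign depends only on $n$ and the parity of $k$. Multiplying
$\sigma_*$ by it in each degree preserves exactness and yields
\eqref{e:adjoint}. \qed

\begin{rem}
Displaceability entered only through Proposition~\ref{prop:acyclic}. The
conclusion of Theorem~\ref{thm:duality} therefore holds whenever $F(\dat)$ is
acyclic.
\end{rem}

\section{Proofs of the Analytic Statements}
\label{sec:analysis}

We first list the general facts that we quote. We then check transversality and
determine the ends of the one-dimensional moduli spaces, from which
Theorem~\ref{thm:floer} follows. Finally, we prove Lemma~\ref{lem:local}.

\subsection{Quoted Results}
\label{ssec:quoted}

Near each of its punctures, a strip is either a $J$-holomorphic map converging
to a transverse double point or a Floer trajectory converging to a
nondegenerate chord. We use the following facts about such maps, for a single
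path or for a one-parameter family of paths.
\begin{itemize}
\item[$(\mathbf{a1})$] \emph{Fredholm theory.} A space of strips or disks is
locally the zero set of a Fredholm map, with the positions of the punctures
among the variables. After dividing by reparametrizations, the expected
dimension of a glued configuration is the sum of the expected dimensions of its
pieces plus the number of nodes.
\item[$(\mathbf{a2})$] \emph{Compactness.} Consider a sequence of strips with
fixed end chords and corner labels, with bounded energy, and with images in a
compact set. Suppose that every chord which occurs as a limit of slices is
nondegenerate. Then a subsequence converges to a stable configuration
consisting of a chain of strips with trees of holomorphic spheres and
$J$-holomorphic disks attached. The boundary lifts match across the nodes.
\item[$(\mathbf{a3})$] \emph{Gluing.} Two transversely cut out rigid pieces,
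joined at a transverse double point or at a nondegenerate chord, form the limit
of exactly one end of the corresponding one-dimensional moduli space.
\end{itemize}
For punctures at double points, see \cite{ees:analysis} and
\cite[Sections 2--4]{ees:pxr}. For Hamiltonian chords, see \cite{floer:morse}
and \cite[Sections 8 and 9]{seidel:book}. Strips having both kinds of punctures
are treated in \cite{ab1} and \cite[Sections 4 and 5]{cdgg}.

The bounds required in $(\mathbf{a2})$ hold in our setting.
Lemma~\ref{lem:stokes} bounds the energy and the number of corners. Outside a
compact set containing $\iota(L)$ and the support of the data, a strip is a
$J$-holomorphic curve without boundary and of bounded area. Finite geometry at
infinity and the monotonicity lemma then confine it to a larger compact set, as
in \cite[Section 2.3]{ees:pxr}. This set depends only on the first one and on
the energy bound.

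\subsection{Transversality}
\label{ssec:tv}

Consider first a datum. After a small perturbation of $H$, the image of
$\iota(L)$ under the time-one flow meets $\iota(L)$ transversely, and away from
the double points of both. A stationary strip then has no corners, and its
linearized operator is invertible.

If $u$ is a nonstationary strip from $x$ to $y$, then the interior points at
which
\[
\pa_su(s,t)\ne0,\qquad u(s,t)\ne x(t),y(t),\qquad
u(s,t)\notin u\bigl((\rr\setminus\{s\})\times\{t\}\bigr)
\]
form an open dense set \cite[Sections 4 and 5]{fhs}. The proof of this uses
only unique continuation in the interior and convergence at the two ends, so
corners play no role in it. In particular, there are such points with
$\frac13<t<\frac23$ and with image near $x$. Varying $J_t$ near their images
forces any element of the cokernel to vanish on an open set, and hence
everywhere. By the Sard--Smale theorem, a generic perturbation of $J_t$
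supported near the chords makes the datum regular.

Next consider a path. Let $K$ be a compact set whose interior contains all of
its strips, and perturb $H$ on $(-1,1)\times(\frac13,\frac23)\times
\operatorname{int}K$. A strip of the perturbed path sends some point of this
rectangle into $\operatorname{int}K$, since otherwise it would be a strip of
the original path that leaves $\operatorname{int}K$. Near such a point, the
variation of $X_H$ along the strip is arbitrary. The cokernel again vanishes by
unique continuation, and a generic perturbation is regular. The same argument
applies to families of paths.

This proves Theorem~\ref{thm:floer}(1). For data and paths near $\dat_0$ with a
common compact support, the energies are uniformly bounded, so a single set $K$
serves for all of them.

Finally, consider the strips of $\dat_0$ between positive chords. The
nonstationary ones are disks with one positive puncture. By the choice of $J$,
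they are transversely cut out in the dimensions that we use. A stationary one
is constant at a double point. There is only one positive chord at that point,
so the two ends agree and Lemma~\ref{lem:stokes} excludes corners. Thus
$\dat_0$ behaves as a regular datum as long as only positive chords are
involved. Paths to or from $\dat_0$ can be made regular for strips between
positive chords by the argument above.

\subsection{Ends of Moduli Spaces}

Let $\ms$ be the space of strips from $x$ to $y$ of a given dimension, with
arbitrary corners. The strips may belong to a regular datum, in which case we
divide by translation, or to a regular path, or to a regular family of paths as
in Section~\ref{ssec:floer-pf}. We also allow $\dat_0$ as an end datum,
provided that both end data are small, $\var<2\delta$, and $x$ and $y$ are
positive.

\begin{lem}\label{lem:ends}
If $\dim\ms=0$, then $\ms$ is finite. If $\dim\ms=1$, then the ends of $\ms$
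correspond bijectively to:
\begin{itemize}
\item[(a)] pairs of rigid strips joined at a chord, which is positive if
$\dat_0$ is an end datum; and
\item[(b)] pairs consisting of a rigid strip $u$ and a rigid disk $v$ whose one
positive puncture is attached at a corner of $u$.
\end{itemize}
Counted with signs and weights, the ends of type \textup{(b)} sum to zero.
\end{lem}

\begin{proof}
If $\dat_0$ is an end datum, then by Lemma~\ref{lem:stokes} the actions of all
slices are at least $A(y)-\var>\delta$. Only positive chords can therefore
occur as limits of slices, and these are nondegenerate. So $(\mathbf{a2})$
applies in every case.

Consider a limit configuration. It contains no spheres, because $\omega$ is
exact. Take a boundary node, and let $T$ be the tree of disks that this node
separates from the chain of strips. Let $h$ be the jump of $z$ at the node, as
seen from $T$. The jumps at the nodes within $T$ cancel in pairs, so
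\[
h=\operatorname{Area}(T)+\sum\ell(b),
\]
where the sum runs over the original corners that lie in $T$. By stability, $T$
has positive area or contains such a corner. Hence $h>0$. The node therefore
lies at a Reeb chord, and it is a positive puncture for $T$ and a negative
puncture for the component on the other side.

It follows that every disk in the limit has exactly one positive puncture. None
of these disks is constant, since a constant disk with one positive puncture
has exactly one other puncture and is unstable. Stationary strips of the end
data have no corners, so they are unstable as well. By regularity, every piece
of the limit thus has expected dimension at least $0$. By $(\mathbf{a1})$,
there are no nodes if $\dim\ms=0$. If $\dim\ms=1$, there is at most one node,
and it joins two rigid pieces. Together with $(\mathbf{a3})$, this gives the
first two claims.

For the last claim, fix $u$ and one of its corners, at the Reeb chord $a$, and
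let $v$ vary. By Lemma~\ref{lem:signs}(2), the sign of the end $(u,v)$ is
$\sgn(v)$ times a sign that does not depend on $v$. The total contribution of
these ends is therefore a multiple of $\aug(\pa a)=0$.
\end{proof}

\subsection{The Proof of Theorem \ref{thm:floer}}
\label{ssec:floer-pf}

Part (1) was proved above, and finiteness follows from Lemma~\ref{lem:ends}.
The weight is constant on each component of a moduli space and is
multiplicative under breaking. Counting the ends of the one-dimensional spaces
for a datum and for a path gives $d^2=0$ and $d\Phi=\Phi d$.

Given a regular path from $\dat$ to $\dat'$, choose a regular path back, with
continuation map $\Phi'$. Form a family of paths from $\dat$ to itself,
parametrized by $r\ge0$, as follows. For $r=0$, take the constant path. For
large $r$, take the concatenation of the two paths with a neck of length $r$.
In between, interpolate the Hamiltonians linearly and the almost complex
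structures in any way. Perturb the family for $r$ in a bounded interval,
keeping $r=0$ fixed, to make it regular. Let $S$ count the rigid strips of the
family.

At $r=0$, a nonstationary strip moves in a one-parameter family of translates.
The strips of expected dimension $0$ are therefore stationary, have no corners,
and contribute the identity map. The ends of type (a) contribute $\Phi'\Phi$ as
$r\to\infty$, and $dS$ and $Sd$ at finite $r$. By Lemma~\ref{lem:ends},
\[
\Phi'\Phi-\operatorname{id}=dS+Sd .
\]
The same argument applies to $\Phi\Phi'$. This proves (2).

If the given path is small, choose the path back to be small as well. The
variation is additive under concatenation and convex in $H$, so all paths of
the family can be taken to have $\var<2\delta$. Hence $\Phi$, $\Phi'$, and both
homotopies preserve the filtration \eqref{e:filt}. Passing to subquotients
proves (3).

For (4), choose small paths from $\dat_0$ to $\dat$ and back, and repeat the
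argument, counting only strips between positive chords. All variations are less
than $2\delta$, so Lemma~\ref{lem:ends} applies, and every breaking occurs at a
positive chord. The same identities therefore hold on $F^+(\dat_0)$ and
$F^+(\dat)$. \qed

\subsection{The Proof of Lemma \ref{lem:local}}
\label{ssec:local}

Let $u_i$ be a strip between neutral chords for the $i^{\rm th}$ path. The
actions of these chords and the variations of the paths tend to zero. By
Lemma~\ref{lem:stokes}, $E(u_i)\to0$, and $u_i$ has no corners when $i$ is
large. By Section~\ref{ssec:quoted}, the images lie in a fixed compact set.

We claim that $R_i=\max|\pa_su_i|$ tends to zero. If not, pass to a subsequence
on which $R_i$ is bounded away from zero, and rescale the domain by the factor
$R_i$ about a point where the maximum is attained. The rescaled maps and their
boundary lifts have uniformly bounded derivatives. In particular, on short
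boundary arcs the lifts lie in open subsets of $L$ on which $\iota$ is an
embedding. By elliptic regularity, a subsequence converges in
$C^1_{\rm loc}$, up to the boundary, to a $J$-holomorphic map on a strip, a
half-plane, or the plane. The limit has zero energy, but its derivative is
nonzero at one point. This contradiction proves the claim.

By \eqref{e:floer}, $\pa_tu_i\to0$ uniformly as well. The strips $u_i$ were
arbitrary, so for large $i$ all slices of all strips between neutral chords are
as short as we please.

Since $\kappa$ is a local diffeomorphism and $L$ is compact, every sufficiently
short arc that starts at $\iota(p)$ lifts uniquely to an arc in $V$ that starts
at $p$. Lift each slice of a strip $u$ in this way, starting from the given
boundary lift along $t=0$. We obtain a smooth map $\tilde u$ into $V$ with
$\kappa\tilde u=u$.

For $s\ll0$, the slice is close to a neutral chord $x$, and $x_1$ is close to
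$x_0$ in $L$. Then $\tilde u(s,1)$ and the given boundary lift of $u(s,1)$ are
nearby points with the same image under $\kappa$, so they coincide. By
uniqueness of path lifting, they coincide for all $s$. Hence $\tilde u$ is a
strip in $T^*L$ with boundary on the zero section. Neutral chords lift in the
same way.

Conversely, the actions of all chords of the transferred data tend to zero. The
derivative estimate above, applied in $T^*L$, shows that for large $i$ all of
their chords and strips lie in $V$. These project to neutral chords and to
strips between them. Lifting and projecting are inverse to each other. \qed

\appendix

\section{Orientations and Signs}
\label{apdx:signs}

Assume that $L$ is spin. All lines below are graded modulo $2$, tensor factors
are permuted with the Koszul rule, and isomorphisms are taken up to positive
scalars.

We quote the following linear theory from \cite[Section 3]{ees:ori} and
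\cite[Section 11]{seidel:book}. A Cauchy--Riemann operator on the closed disk
with a spin Lagrangian boundary condition has a canonical orientation. For each
nondegenerate chord $x$, choose a \emph{cap}: an operator on a once-punctured
disk, with spin boundary condition, that can be glued to an end converging to
$x$ as $s\to+\infty$. For a Reeb chord, the same cap serves at a negative
puncture. The determinant line $o(x)$ of the cap has the parity of $\deg x$.
After rotation, the cap of $\bar x$ can be glued to an end converging to $x$ as
$s\to-\infty$. So if $D_u$ is the linearized operator of a strip, with its
domain fixed, then
\begin{equation}\label{e:closed}
o(\bar x)\otimes o(x)\quad\text{and}\quad
o(\bar x)\otimes\det D_u\otimes o(y)\otimes o(b_1)\otimes\dots\otimes o(b_m)
\end{equation}
are both determinant lines of operators on closed disks. Matching their
canonical orientations gives an isomorphism
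$o(x)\cong\det D_u\otimes o(y)\otimes\bigotimes_io(b_i)$. These isomorphisms are
compatible with gluing.

Let $\tau$ denote the odd line tangent to the boundary of the domain, oriented
counterclockwise. Put $\hat o(b)=\tau^{-1}\otimes o(b)$, which has the parity
of $|b|$. Each moving corner contributes a factor $\tau$ to the determinant
line of the space $\widehat\ms$ of parametrized strips. Hence
\begin{equation}\label{e:stripsign}
o(x)\cong\det T\widehat\ms\otimes o(y)\otimes
\hat o(b_1)\otimes\dots\otimes\hat o(b_m).
\end{equation}
For a rigid strip, $\det T\widehat\ms$ is either trivial or oriented by
translation in $s$. Once the lines $o(\cdot)$ have been oriented,
\eqref{e:stripsign} defines $\sgn(u)$. For the chords of $\rdat$, we orient
$o(\bar x)$ so that $o(\bar x)\otimes o(x)$ has its canonical orientation.

Parametrize a disk $v$ by the upper half-plane, with its positive puncture at
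infinity. Then \eqref{e:stripsign} holds with $o(y)$ omitted. If $v$ is rigid,
then $\det T\widehat\ms=\tau\otimes\nu$, where $\tau$ now corresponds to
translation and $\nu$ to dilation. Thus
\begin{equation}\label{e:disksign}
\hat o(a)\cong\nu\otimes\hat o(b_1)\otimes\dots\otimes\hat o(b_m),
\end{equation}
and this defines $\sgn(v)$. We compare it with the convention of \cite{ees:ori}
in Remark~\ref{rem:convention}.

\begin{lem}\label{lem:signs}
For configurations of nonzero weight, the following hold.
\begin{enumerate}
\item The ends of type \textup{(a)} in Lemma~\ref{lem:ends} have the same signs
as in Floer theory without corners.
\item An end $(u,v)$ of type \textup{(b)} has sign $\sgn(v)$, up to a factor
that depends only on $u$ and the chosen corner.
\item A rigid strip of $\dat_0$ and its underlying disk have the same sign, up
to a universal constant.
\item For a rigid strip of a regular datum, $\sgn(\bar u)=\pm\sgn(u)$.
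\end{enumerate}
\end{lem}

\begin{proof}
If $\aug(b)\ne0$, then $\hat o(b)$ is an even oriented line. It can therefore be
moved within \eqref{e:stripsign} or \eqref{e:disksign}, or deleted, without
affecting signs. What remains of \eqref{e:stripsign} is the usual rule
$o(x)\cong\det T\widehat\ms\otimes o(y)$. This proves (1).

When $v$ is glued to $u$, translation of $v$ corresponds to motion of the
corner, and dilation of $v$ corresponds to the gluing parameter. The
isomorphism \eqref{e:stripsign} for the glued strip is thus obtained by
substituting \eqref{e:disksign} for $\hat o(a)$ in the isomorphism for $u$. The
line $\nu$ is then normal to the boundary of the moduli space. The sign
incurred in moving $\nu$ to the front does not involve $v$. This proves (2).

For (3), tensor \eqref{e:disksign} on the left with $\tau$, and use translation
to place the distinguished puncture $b$ at the origin. Dilation becomes
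translation of the strip. After deleting the even lines, we have
$o(a)\cong\tau\otimes\nu\otimes\hat o(b)$. This agrees with
$o(a)\cong\nu\otimes o(b)$ up to a universal sign.

For (4), observe that capping $u$ and $\bar u$ as in \eqref{e:closed} gives the
same operator on the closed disk, with the same oriented lines $\tau$. The two
signs differ only by the reversal of $s$ and by reordering the lines $o(x)$,
$o(\bar x)$, $o(y)$, $o(\bar y)$, and $\det T\widehat\ms$. The parities of
these lines are determined by $n$ and $\deg x$.
\end{proof}

\begin{rem}\label{rem:convention}
The sign rule of \cite{ees:ori} uses the same canonical orientations and gluing
isomorphisms. It orders the factors differently, and it stabilizes the
operators by a standard auxiliary summand; see also \cite{karlsson} for
independence of the caps. For suitable orientations of the lines $o(q)$, it
therefore differs from \eqref{e:disksign} by a sign $f(w)$ that depends only on
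$n$ and on the word $w$, in the letters $0$ and $1$, of parities of the
negative punctures. Such a factor does not affect Theorem~\ref{thm:duality}, as
we now check.

Both rules are compatible with gluing. Hence $f(w_1cw_3)f(w_2)$ depends only on
the glued word $w_1w_2w_3$, where $c$ is the parity opposite to that of $w_2$.
Apply this to the word $w_10w_3$, letting either the displayed letter or the
whole word split off. Apply it also to $w_1w_3$, letting either the empty word
or the whole word split off. With $c$ opposite to the parity of $w_1w_3$, we
get
\[
f(w_11w_3)f(0)=f(c)f(w_10w_3),\qquad
f(w_11w_3)f(\emptyset)=f(c)f(w_1w_3).
\]
So inserting an even letter multiplies $f$ by the constant
$e=f(0)f(\emptyset)$. Multiplying the values of an augmentation on the
generators by $e$ therefore gives a bijection between the augmentations for the
two rules. Corresponding linearized differentials agree up to a sign that
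depends only on parity, so they have the same cycles and boundaries.
\end{rem}

\end{document}
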